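# Decidable Learning by Elimination: A Short Proof of a Meta-theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krogmeier and Madhusudan proved that a symbolic language has decidable learning whenever its semantics can be evaluated by a program that walks over syntax trees with finitely many states per structure. Their proof rests on the conversion of two-way alternating tree automata to one-way automata. We give a short, self-contained proof that needs no such conversion. It certifies that the evaluator fails for every wrong value, which is a local condition on sets of states. The resulting algorithm takes time $2^{O(mn)}\cdot|\mathcal G|$ for $m$ examples, $n$ states per example, and a grammar $\mathcal G$, where the original bound has a polynomial in the exponent.

## 1 Introduction

We revisit exact learning for symbolic languages such as logics, regular expressions, and grammars. A learner receives finitely many structures, each labeled with a value, and a tree grammar of permitted expressions. It must find a permitted expression that takes the given value on every structure.

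***Decidable Learning.*** A grammar may permit infinitely many expressions, so the difficulty lies in recognizing that none of them fits. Krogmeier and Madhusudan [KM23] gave a general criterion for when this can be done. Their *meta-theorem* asks for an evaluator written in a programming language called Facet. Such a program makes recursive calls up and down a syntax tree, using a finite set of states, or *aspects*, determined by the structure. They apply the criterion to modal and temporal logics, regular expressions, context-free grammars, queries over the rationals, and string programs.

***The Known Proof.*** The proof in [KM23] rewrites the evaluator as a two-way alternating tree automaton and then cites the conversion to a one-way automaton [Var98, Cac02]. The work lies in that conversion. It treats acceptance as a game, passes to a memoryless strategy, annotates the tree with the strategy and with summaries of its detours, checks that no play loops, and projects the annotations away. These steps are needed because a guess about which calls succeed may be circular.

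***Contributions.*** We show that circular guesses can be tolerated. The hypothesis of the meta-theorem provides a start state for *every* value, and every expression has exactly one value. It is therefore enough to certify that the evaluator fails on the wrong values. Failure has a well-known local certificate: a set of states at each node, closed under the rules of the program [CGKV88, Var89]. We attach these sets to the nonterminals of the grammar and test which nonterminals generate a tree.

Our contribution is the observation that these certificates suffice, together with a subset test that makes the argument effective for arbitrary domains of values. The proof uses no games, no check for cycles, and no determinization. It gives the meta-theorem as stated in [KM23], a grammar for all solutions, and a sharper form of the accompanying complexity bound.

***Organization.*** Section 2 illustrates the idea, and Section 3 fixes definitions. Section 4 contains the whole proof. Section 5 discusses earlier work, and Section 6 concludes.

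## 2 Motivating Problem: Circular Guesses in CTL

Take a Kripke structure with one node $w$ and a self-loop, where $a$ holds and $b$ does not. The formula $\mathsf E(a\,\mathsf U\,b)$ is false there. At the root of this formula, the CTL evaluator of [KM23] behaves as follows:

> State $w$ succeeds here if it succeeds at the right child, or if it succeeds both at the left child and here.

Suppose we guess which states succeed at each node of the syntax tree and check the guess against the program. The false guess that $w$ succeeds at the root passes this check, because it supports itself.

Such errors go in one direction only. A guess that is closed under the program's rules may contain too many states, but it cannot omit a state that really succeeds. The evaluator also has a state $\mathit{dual}(w)$, which succeeds exactly on the false formulas. Consequently, for every formula $\varphi$,

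$$\varphi\text{ is true at }w\iff\text{some closed guess omits }\mathit{dual}(w)\text{ at the root of }\varphi .$$

From left to right, take the correct guess. From right to left, the omission shows that $\mathit{dual}(w)$ fails, so $\varphi$ is not false. The condition on the right can be checked one node at a time. The general proof follows the same principle:

> *To show that an expression has the right value, show that it has no wrong one.*

## 3 Preliminaries

We work in the setting of [KM23] and recall what the proof needs.

### 3.1 Syntax Trees and Tree Grammars

Syntax trees are finite terms over a finite ranked alphabet $\Delta$, whose largest arity we denote by $r$. A *regular tree grammar* $\mathcal G$ has finitely many nonterminals, a start nonterminal $S$, and finitely many productions $A\to t$, where $t$ is a term that may have nonterminals at its leaves. The trees generated by $S$ form $L(\mathcal G)$. By naming subterms with fresh nonterminals, which takes linear time, we may assume that each production has one of the forms

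$$A\to a(B_1,\dots,B_k)\qquad\text{or}\qquad A\to B .$$

The usual *marking algorithm* finds the nonterminals that generate a tree. Mark a nonterminal as soon as one of its productions has only marked nonterminals on the right, and record that production. Each marked nonterminal generates the tree described by the recorded productions. Conversely, by induction on derivations, each nonterminal that generates a tree gets marked. Keeping a count of unmarked occurrences for each production gives linear running time [DG84]. Trees are returned with shared subtrees.

### 3.2 Languages and Learning

A *language* $(\mathcal L,\mathcal M,\models)$ consists of a set $\mathcal L$ of syntax trees called expressions, a class $\mathcal M$ of finitely represented structures, and a function $\models\;:\mathcal M\times\mathcal L\to D$. The set $D$ of values may be infinite. We write $M\models e=d$ when $e$ has value $d$ on $M$.

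**Problem (Learning).** Given examples $(M_1,d_1),\dots,(M_m,d_m)\in\mathcal M\times D$ and a grammar $\mathcal G$ with $L(\mathcal G)\subseteq\mathcal L$, find a *solution*, meaning an $e\in L(\mathcal G)$ with $M_j\models e=d_j$ for all $j$, or report that there is none.

The language has *decidable learning* if some algorithm solves this problem on all inputs.

### 3.3 Facet Programs

A Facet program $P$ runs over a structure $M$, at a node of a syntax tree, in a state from a set $\mathsf{Asp}(M)$. Pattern matching on the state $q$ and the node's symbol $a$ selects the *body of $q$ at $a$*, which is $\mathsf{False}$ if no case matches. Bodies have the syntax

$$\begin{aligned}
b::={}&\mathsf{True}\mid\mathsf{False}\mid f(z)\mid b\ \mathsf{and}\ b\mid b\ \mathsf{or}\ b\mid\mathsf{if}\ f(z)\ \mathsf{then}\ b\ \mathsf{else}\ b\\
&\mid\mathsf{all}\ (\lambda x.\,b)\ g(z)\mid\mathsf{any}\ (\lambda x.\,b)\ g(z)\mid\mathsf{call}(\sigma(z),\mathit{dir}).
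\end{aligned}$$

The *signature functions* $f$ and $g$ are interpreted in $M$ and return a Boolean and a finite set, respectively. A call names a state and a direction: up, stay, or to the $i$-th child. In a *well-formed* program, each state matches exactly one clause, there are no free variables, and calls respect arities and stay within $\mathsf{Asp}(M)$.

The program *succeeds* at a node in a state if this has a finite proof by the following rules.

- $P$ succeeds at $v$ in state $q$ if the body of $q$ at the symbol of $v$ succeeds at $v$.
- $\mathsf{True}$ succeeds, and so does a true test $f(z)$.
- The forms $\mathsf{and}$ and $\mathsf{all}$ succeed if all their operands do, and $\mathsf{or}$ and $\mathsf{any}$ succeed if some operand does.
- A conditional succeeds if the branch chosen by its test does.
- A call succeeds if its target node exists and $P$ succeeds there in the named state.

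**Definition (Semantic Evaluator).** A well-formed program $P$ is a *semantic evaluator* for $(\mathcal L,\mathcal M,\models)$ if, for each $M\in\mathcal M$, the set $\mathsf{Asp}(M)$ is finite and contains, for each $d\in D$, a state $\sigma_d$ such that for all $e\in\mathcal L$,

$$P\text{ succeeds at the root of }e\text{ in state }\sigma_d\iff M\models e=d .$$

As in the proof in [KM23], the data are effective: pattern matching and the signature functions are computable, $\mathsf{Asp}(M)$ is computable from $M$, and $\sigma_d$ is computable from $M$ and $d$.

## 4 Meta-Theorem for Decidable Learning

Fix a semantic evaluator $P$, examples $(M_j,d_j)_{j\le m}$, and a grammar $\mathcal G$. To handle all examples at once, let

$$Q=\mathsf{Asp}(M_1)\sqcup\dots\sqcup\mathsf{Asp}(M_m).$$

States in the $j$-th part run over $M_j$ and call only states in that part. Write $\sigma^j_d$ for the state $\sigma_d$ of the $j$-th part, and $\mathrm{Acc}(e)\subseteq Q$ for the set of states in which $P$ succeeds at the root of $e$. For all $e\in\mathcal L$, $j\le m$, and $d\in D$ we then have

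$$\sigma^j_d\in\mathrm{Acc}(e)\iff M_j\models e=d. \tag{1}$$

In particular, $e\in L(\mathcal G)$ is a solution exactly when $\mathrm{Acc}(e)$ includes the set of *goals* $\Gamma=\{\sigma^1_{d_1},\dots,\sigma^m_{d_m}\}$.

### 4.1 Closed Labelings

Let $a$ have arity $k$, and let $Y,X,Z_1,\dots,Z_k\subseteq Q$. We can evaluate a body at $a$ without recursion by answering its calls from these sets. A call to state $p$ is answered by the truth value of $p\in Y$ if it goes up, of $p\in X$ if it stays, and of $p\in Z_i$ if it goes to child $i$. Define the computable set

$$F_a(Y,X,Z_1,\dots,Z_k)=\{q\in Q:\text{the body of }q\text{ at }a\text{ is true under these answers}\}.$$

A *labeling* $\ell$ of a tree assigns a subset of $Q$ to each node. For a node $v$ with symbol $a$, parent $u$, and children $v_1,\dots,v_k$, put

$$F_v(\ell)=F_a\bigl(\ell(u),\ell(v),\ell(v_1),\dots,\ell(v_k)\bigr),$$

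with $\emptyset$ in place of $\ell(u)$ when $v$ is the root. The labeling is *closed* if $F_v(\ell)\subseteq\ell(v)$ for every $v$. Let $\mathit{succ}$ label each node by the states in which $P$ succeeds there.

**Lemma 1.** *The labeling $\mathit{succ}$ is closed, and $\mathit{succ}(v)\subseteq\ell(v)$ for every closed labeling $\ell$ and every node $v$.*

*Proof.* By induction on bodies, a body succeeds at $v$ exactly when it is true under the answers given by $\mathit{succ}$. Hence $\mathit{succ}$ is closed.

Let $\ell$ be closed and $q\in\mathit{succ}(v)$. We use induction on the height of a proof that $P$ succeeds at $v$ in $q$. The calls of the body that this proof uses have shorter proofs, so $\ell$ answers them with true. They make the body true however the other calls are answered, since calls are never negated or used as tests. Thus $q\in F_v(\ell)\subseteq\ell(v)$. ∎

### 4.2 A Grammar for Closed Labelings

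Define a grammar $\mathcal G'$ with nonterminals $(A,Y,X)$, where $A$ is a nonterminal of $\mathcal G$ and $Y,X\subseteq Q$. The set $X$ stands for the label of a node and $Y$ for the label of its parent. Each production $A\to B$ gives the productions $(A,Y,X)\to(B,Y,X)$. Each production $A\to a(B_1,\dots,B_k)$ gives all productions

$$(A,Y,X)\to a\bigl((B_1,X,Z_1),\dots,(B_k,X,Z_k)\bigr)\quad\text{with}\quad F_a(Y,X,Z_1,\dots,Z_k)\subseteq X .$$

Let $L_X$ be the set of trees generated by $(S,\emptyset,X)$.

**Lemma 2.**

*(a) If $e\in L(\mathcal G)$, then $e\in L_{\mathrm{Acc}(e)}$.*

*(b) If $e\in L_X$, then $e\in L(\mathcal G)$ and $\mathrm{Acc}(e)\subseteq X$.*

*Proof.* (a) Take a derivation of $e$ in $\mathcal G$. Attach to each nonterminal the labels that $\mathit{succ}$ gives to the parent of its node and to its node, using $\emptyset$ above the root. Since $\mathit{succ}$ is closed, this is a derivation in $\mathcal G'$ from $(S,\emptyset,\mathrm{Acc}(e))$.

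(b) Take a derivation of $e$ from $(S,\emptyset,X)$. Its first components form a derivation in $\mathcal G$. Its third components form a closed labeling of $e$ with $X$ at the root, so $\mathrm{Acc}(e)\subseteq X$ by Lemma 1. ∎

### 4.3 Meta-Theorem

It remains to choose the right root labels. When $D$ is finite we could, as in Section 2, take the sets that omit every $\sigma^j_d$ with $d\ne d_j$. The following proof avoids listing the wrong values, and so works for every $D$.

**Theorem 1 (Decidable Learning Meta-Theorem, [KM23, Theorem 1]).** *Every language with a semantic evaluator has decidable learning.*

*Proof.* Call $X\subseteq Q$ *safe* if every $X'\subseteq X$ with $L_{X'}\ne\emptyset$ includes $\Gamma$. We claim that

$$\{e: e\text{ is a solution}\}=\bigcup_{X\text{ safe}}L_X. \tag{2}$$

Let $X$ be safe and $e\in L_X$. By Lemma 2(b), $e\in L(\mathcal G)$ and $\mathrm{Acc}(e)\subseteq X$. By Lemma 2(a), $L_{\mathrm{Acc}(e)}\ne\emptyset$. Safety gives $\Gamma\subseteq\mathrm{Acc}(e)$, so $e$ is a solution.

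Conversely, let $e$ be a solution. By Lemma 2(a), it suffices to show that $\mathrm{Acc}(e)$ is safe. Let $X'\subseteq\mathrm{Acc}(e)$ and $e'\in L_{X'}$, and fix $j$. Since $e'\in L(\mathcal G)\subseteq\mathcal L$, it has some value $d$ on $M_j$. By (1) and Lemma 2(b),

$$\sigma^j_d\in\mathrm{Acc}(e')\subseteq X'\subseteq\mathrm{Acc}(e).$$

By (1) again, $e$ also has value $d$ on $M_j$. Hence $d=d_j$ and $\sigma^j_{d_j}\in X'$. This holds for every $j$, so $\Gamma\subseteq X'$, and (2) follows.

The learner builds $\mathcal G'$ and runs the marking algorithm. This determines which sets $L_X$ are nonempty, and therefore which sets $X$ are safe. If some safe $X$ has $L_X\ne\emptyset$, the learner returns the tree recorded for $(S,\emptyset,X)$. Otherwise it reports that there is no solution. ∎

*Remark on Complexity.* Fix the language and its evaluator, and suppose the aspects and goals have been listed. Let $n=\max_j|\mathsf{Asp}(M_j)|$, and let $\tau$ bound the time to select and evaluate one body under given answers. Bodies have bounded depth, so $\tau$ is polynomial in $n$ and in the cost of pattern matching and the signature functions. Under the assumption made for [KM23, Corollary 1], that cost is at most exponential in the size of the structures.

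**Corollary 1.** *The learner runs in time $2^{O(mn)}\cdot\tau\cdot|\mathcal G|$.*

*Proof.* We have $|Q|\le mn$. Each production of $\mathcal G$ yields at most $2^{(r+2)|Q|}$ candidate productions of $\mathcal G'$, and testing a candidate takes at most $|Q|$ evaluations of bodies. Marking is linear in $|\mathcal G'|$. The safe sets are found by inspecting at most $4^{|Q|}$ pairs $(X',X)$. ∎

For the evaluators of [KM23] and structures with at most $s$ nodes or positions, this gives $2^{O(ms)}\cdot|\mathcal G|$ for modal logic and LTL, and $2^{O(ms^2)}\cdot|\mathcal G|$ for CTL and regular expressions.

*Remark on Small Solutions.* By (2), adding a start nonterminal that rewrites to $(S,\emptyset,X)$ for each safe $X$ gives a grammar for exactly the solutions. Knuth's algorithm [Knu77] finds a smallest tree of a grammar, in shared form, in time polynomial in the size of the grammar. Applied here, it returns a smallest solution.

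## 5 Related Work

*Expression Learning.* The meta-theorem, Facet, and the evaluators mentioned above are due to Krogmeier and Madhusudan [KM23], who build on their work on finite-variable logics [KM22]. Bordais and Neider [BN25] obtain size bounds and terminating learners by enumerating semantic values. Their framework assumes a finite semantics that is computed from the leaves upward, which an evaluator with calls to the parent does not directly provide.

*Certificates of Acceptance.* Vardi's conversion [Var98] handles parity conditions on infinite trees, far more than learning requires. Its versions for finite trees still proceed through strategies and annotations [CDLV15; KM22, Appendix B]. An elementary alternative, in the manner of Shepherdson [She59], summarizes a subtree by its response to every set of answers from its parent. With alternation these summaries are functions $2^Q\to2^Q$, so that route gives decidability with a doubly exponential bound.

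*Certificates of Rejection.* The closest earlier work concerns complementation. Vardi [Var89] used closed sets of states to recognize the words that a two-way automaton rejects. Cosmadakis, Gaifman, Kanellakis, and Vardi [CGKV88] gave an exponential construction for the trees that a two-way alternating automaton rejects. Lemmas 1 and 2 restate this idea for Facet programs and grammars.

For two-way alternating automata with $n$ states on words, Geffert and Okhotin [GO14] showed that a one-way nondeterministic automaton needs $2^{\Theta(n\log n)}$ states in the worst case for the accepted language, while $2^{O(n)}$ suffice for its complement. A general conversion therefore cannot give the exponent in Corollary 1. We know of no earlier derivation of the meta-theorem from certificates of rejection.

## 6 Conclusion

A semantic evaluator confirms whichever value an expression has. An upper bound on its successful states can therefore determine that value, and upper bounds on an inductive definition can be checked locally. This reduces the meta-theorem to marking the nonterminals of one grammar.

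The original proof uses only the states $\sigma^j_{d_j}$, so it also applies to some programs outside the hypothesis of the theorem. Appendix A gives a direct argument for those programs.

## References

[BN25] B. Bordais and D. Neider. A framework for computing upper bounds in passive learning settings. arXiv:2504.03517, 2025.

[Cac02] T. Cachat. Two-way tree automata solving pushdown games. In *Automata, Logics, and Infinite Games*, LNCS 2500, 2002.

[CDLV15] D. Calvanese, G. De Giacomo, M. Lenzerini, and M. Y. Vardi. Fixpoint node selection query languages for trees. arXiv:1509.08979, 2015.

[CGKV88] S. Cosmadakis, H. Gaifman, P. Kanellakis, and M. Y. Vardi. Decidable optimization problems for database logic programs. *STOC*, 1988.

[DG84] W. F. Dowling and J. H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *J. Logic Programming* 1(3), 1984.

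[GO14] V. Geffert and A. Okhotin. Transforming two-way alternating finite automata to one-way nondeterministic automata. *MFCS*, LNCS 8634, 291–302, 2014.

[Hec22] M. Hecher. Treewidth-aware reductions of normal ASP to SAT – Is normal ASP harder than SAT after all? arXiv:2210.03553, 2022.

[KM22] P. Krogmeier and P. Madhusudan. Learning formulas in finite variable logics. *Proc. ACM Program. Lang.* 6 (POPL), 2022. arXiv:2111.03534.

[KM23] P. Krogmeier and P. Madhusudan. Languages with decidable learning: A meta-theorem. *Proc. ACM Program. Lang.* 7 (OOPSLA1), 2023. arXiv:2302.05741.

[Knu77] D. E. Knuth. A generalization of Dijkstra's algorithm. *Inf. Process. Lett.* 6(1), 1977.

[RS59] M. O. Rabin and D. Scott. Finite automata and their decision problems. *IBM J. Res. Dev.* 3(2), 1959.

[She59] J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM J. Res. Dev.* 3(2), 1959.

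[Var89] M. Y. Vardi. A note on the reduction of two-way automata to one-way automata. *Inf. Process. Lett.* 30(5), 1989.

[Var98] M. Y. Vardi. Reasoning about the past with two-way automata. *ICALP*, LNCS 1443, 1998.

## Appendix A: Programs That Confirm Only Some Values

Nothing above depends on this appendix. Suppose that (1) is known only for $d=d_j$, so that wrong values cannot be eliminated. We then replace sets by lists, in the spirit of crossing sequences [RS59] and of local orderings for logic programs [Hec22]. The resulting bound has the form known for words from [GO14].

**Proposition 1.** *Let $N=|Q|\ge2$. For any well-formed $P$, we can find $e\in L(\mathcal G)$ with $\Gamma\subseteq\mathrm{Acc}(e)$, or report that there is none, in time $2^{O(N\log N)}\cdot\tau\cdot|\mathcal G|$.*

*Proof.* A *log* is a list of distinct pairs of a node and a state in which each entry $(v,q)$ satisfies $q\in F_v(\ell)$, where $\ell$ is the labeling formed by the earlier entries. Since $F_v$ is monotone and $\mathit{succ}$ is closed, induction along a log shows that all its entries succeed. A longest log forms a closed labeling, for otherwise it could be extended. By Lemma 1, which does not use (1), it contains every successful pair. So $\Gamma\subseteq\mathrm{Acc}(e)$ exactly when some log lists all goals at the root.

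Number the parent of a node $-1$, the node itself $0$, and its children $1,\dots,k$. A *window* for a symbol $a$ of arity $k$ is a list of distinct elements of $\{-1,\dots,k\}\times Q$ in which each entry $(0,q)$ satisfies $q\in F_a(X_{-1},\dots,X_k)$. Here $X_i$ is the set of states listed earlier at position $i$. For a window $w$, let $w[i,j]$ be the sublist at positions $i$ and $j$, with these renamed to $-1$ and $0$.

Build a grammar whose nonterminals are pairs $(A,\pi)$, with $\pi$ a list of distinct elements of $\{-1,0\}\times Q$. Each production $A\to B$ gives $(A,\pi)\to(B,\pi)$ for all $\pi$. Each production $A\to a(B_1,\dots,B_k)$ and each window $w$ for $a$ give

$$(A,w[-1,0])\to a\bigl((B_1,w[0,1]),\dots,(B_k,w[0,k])\bigr).$$

The start nonterminals are the pairs $(S,\pi)$ in which $\pi$ has no entry at $-1$ and has every goal at $0$. A derivation thus places a window at each node of a tree in $L(\mathcal G)$, so that the windows of a parent and a child agree on the sublist at those two nodes.

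Given a log with all goals at the root, its restrictions to the neighborhoods of the nodes are such windows. Conversely, given such windows, start with the root's window and visit the other nodes from the top down. On reaching $v$, the current list has no entries at the children of $v$. Its sublist at $v$ and the parent of $v$ agrees with the parent's window, and hence with the window of $v$. We can therefore insert the entries at the children of $v$ so that the sublist on the neighborhood of $v$ is exactly its window. Later insertions add nothing in that neighborhood. In the final list each entry is justified by the window of its own node, so the list is a log with all goals at the root.

The grammar therefore generates exactly the required trees. For $h=(r+2)N$ there are at most $(h+1)^h$ lists to try for each production, and the marking algorithm completes the proof. ∎
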